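# A first-order folding transition for the $q$-state Potts model on a self-avoiding chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory of the 21-state Potts model suggests that protein folding is a strongly first-order transition. That calculation neglects fluctuations, and it ignores the bonds that join the amino acids into a chain. We restore both. The residues sit on a self-avoiding walk in any dimension $d\ge2$, and all conformations are summed over. Like residues attract through an interaction with a core of radius $R$ and an algebraic tail $|x|^{-d-s}$, $0<s<1$, whose amplitude may be arbitrarily small. For every $q\ge3$ and every sufficiently large finite $R$, we prove that the chain has a first-order transition. The transition persists in an explicit range of external fields. For $q=21$ in zero field, the entropy drops by more than $2.7\,k_B$ per residue.

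## I. Introduction

A system of many interacting units can change its state abruptly although every unit responds smoothly to temperature. In statistical mechanics, such a change is a singularity of the free energy in the thermodynamic limit. The sharpest case is a first-order transition, where the free energy has a kink and the system releases latent heat.

The cooperative folding of a protein is often described in these terms. De Silva and Sivised [1] represented the amino acids by the states of a Potts model with $q=21$, coupled by nearest-neighbor, exponential or algebraic interactions. Their mean-field theory gives a strongly first-order transition at $k_BT_c=0.1586\,J_z$, where $J_z$ is the total coupling of one site. The chain motivates their model but does not enter its partition function.

For spins on a rigid lattice, much of this picture is rigorous. A first-order transition has been proved for large $q$ [2], for $q>4$ on the square lattice [3], in high dimension [4], and for spread-out interactions [5,6]. The closest result to ours is that of Biskup, Chayes and Crawford [5], who treat exponential and algebraic couplings in a field. For particles, related transitions have recently been proved in a box model [7] and for a specially constructed algebraic potential [8].

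Much less is known when the spins are carried by a fluctuating self-avoiding chain. Garel, Orland and Orlandini [9] predicted a first-order transition for such a magnetic polymer. It has since been studied by mean-field theory, on the Bethe lattice, and by simulation [10–13]. Rigorous collapse transitions concern directed or prudent walks [14–16], or walks without self-avoidance [17]. We know of no proof of a first-order transition for spins on an unrestricted self-avoiding walk. The constraint of forming one chain is nonlocal, and neither reflection positivity nor a contour expansion is available for it.

In this paper we give such a proof, for the value $q=21$ and for interactions with the algebraic decay proposed in Ref. [1]. First, we show that a chain can be cut along the faces of boxes and reconnected at a cost proportional to their area. Second, we use mirror images to turn any inhomogeneity at a scale $L$ into an energy gain of order $L^{-s}$ per residue, which outweighs the cost of cutting. Third, we sum over scales and find that the chain inherits the gap between the two mean-field phases. We never need to know the conformational entropy.

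Several ingredients are borrowed. Deducing a jump from a forbidden range of values follows Refs. [4,5], and the coarse graining follows Ref. [18]. Our mirror inequality is Neumann bracketing, a form of the reflection positivity of exponential couplings [19]. Comparing long-range energies scale by scale goes back to Dyson [20].

Section II defines the model and states the theorem. Section III collects the mean-field facts. Section IV develops the reconnection method, and Section V applies it to a single box. Section VI completes the proof, and Section VII discusses the result.

## II. Modeling the chain with the Potts model

A chain $\omega$ is a nearest-neighbor self-avoiding walk $x_1=0,x_2,\dots,x_N$ on $\mathbb Z^d$, together with residue types $\sigma_i\in\{1,\dots,q\}$. Unvisited sites are solvent. The partition function is

$$Z_N=\sum_\omega e^{\beta E+hn_1},\qquad E=\frac12\sum_{i,j}J(x_i-x_j)\,\delta_{\sigma_i,\sigma_j}.\tag{1}$$

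Here $n_1$ counts the residues of type 1, and $h$ is the field in units of $k_BT$. We normalize $\sum_xJ(x)=1$, so that $\beta=J_z/k_BT$. The terms with $i=j$ only add a constant.

Write $|x|$ for the $\ell^1$ norm of a lattice vector. The interaction is a mixture of normalized exponentials,

$$J=\int K_t\,\nu(dt),\qquad K_t(x)=\tanh^d(t/2)\,e^{-t|x|}.\tag{2}$$

The probability measure $\nu$ on $(0,\infty)$ depends on a length $R\ge1$. For fixed $0<s<1$ and $C_0$, we assume

$$\nu(0,t]\le C_0(Rt)^s\ \ (t>0),\qquad \nu(0,t]\ge \frac{(Rt)^s}{C_0}\ \ (t\le 1/R),\qquad \int t\,\nu(dt)\le \frac{C_0}{R}.\tag{3}$$

The main example is $J_{\rm alg}(x)\propto(R+|x|)^{-d-s}$. It is proportional to $\int t^{d+s-1}e^{-tR}e^{-t|x|}dt$, so its $\nu$ has a density comparable to $R^st^{s-1}(1+t)^de^{-Rt}$, and (3) follows. Another example is $(1-\theta)K_{1/R}+\theta J_{\rm alg}$ for any fixed $0<\theta\le 1$. This is an exponential interaction with an arbitrarily weak algebraic tail.

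We consider fields $0\le h<h_c=\ln(q-1)-2(q-2)/q$. Define

$$u_h=\frac{2(q-1)}{q-2}\,[\ln(q-1)-h],$$

let $y_h$ be the positive root of $y=\tanh[qu_hy/(4q-4)]$, and set

$$p_\pm=\frac{1\pm y_h}2,\qquad a_\pm=\frac{u_h}2\Big[p_\pm^2+\frac{(1-p_\pm)^2}{q-1}\Big].$$

Then $a_+-a_-=y_h[\ln(q-1)-h]>0$. At $h=0$ we have $y_0=(q-2)/q$ and $p_-=1/q$. Finally, let $b=\ln[\mu(1+(q-1)e^{-h})]$, where $\mu\le2d-1$ is the connective constant.

To describe the structure of the chain, divide space into cubes of side $L$, a power of two, using a randomly shifted grid. Choose a residue uniformly. Let $\rho$ be the occupied fraction of its cube, and let $p=(p_1,\dots,p_q)$ be the fractions of the types among the residues of that cube.

**Theorem.** *Let $d\ge2$, $q\ge3$ and $0\le h<h_c$, and assume (3). The limit $f(\beta)=\lim N^{-1}\ln Z_N$ exists for all $\beta\geq0$. For every small $\epsilon>0$ and every $\bar\beta<\infty$, there is a finite $R_0$ such that for each $R\ge R_0$ there is a $\beta_f$ with the following properties.*

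*(a) The free energy has a kink at $\beta_f$:*

$$\beta_f f'(\beta_f-)\le a_-+\epsilon,\qquad \beta_ff'(\beta_f+)\ge a_+-\epsilon .$$

*(b) Its position satisfies $u_h-\epsilon\le\beta_f\le2(b+a_-)+\epsilon$.*

*(c) Let $N\to\infty$ and then $L\to\infty$. For $0<\beta<\beta_f$, with probability at least $1-\epsilon$, either $\rho\le\epsilon$ or $\max_ap_a\le p_-+\epsilon$. For $\beta_f<\beta\le\bar\beta$, except at countably many $\beta$, with probability at least $1-\epsilon$,*

$$\max_ap_a\ge p_+-\epsilon\quad\text{and}\quad\rho\ge 2a_+/\beta_f-\epsilon .$$

In zero field, (a) says that the entropy per residue jumps by at least $k_B[\frac{q-2}q\ln(q-1)-2\epsilon]$.

Throughout the proof, $\beta\le\bar\beta+1$. Constants $C$ depend only on $d,q,h,s,C_0,\bar\beta$, and never on $R$, $L$ or $N$. Every sum over types implicitly carries the weight $e^{hn_1}$. Residues added in our constructions receive type 2, so they carry no field weight and can only increase $E$.

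We need three estimates on the interaction. Put $\bar J(x)=\int(1+t|x|)K_t(x)\nu(dt)$. We have $K_t(x+z)\ge(1-t|z|)K_t(x)$ and $\sum_x|x|^kK_t(x)\le Ct^{-k}$ for $k=1,2$. Summing (3) over dyadic ranges of $t$ also gives $\int\min(1,1/tL)\,\nu(dt)\le C(R/L)^s$. Therefore

$$J(x+z)\ge J(x)-\frac{|z|}{|x|}\bar J(x)\ \ (x\neq0),\qquad \sum_x\bar J(x)\le C,\qquad \sum_x\bar J(x)\min\Big(1,\frac{|x|}L\Big)\le C\Big(\frac RL\Big)^s.\tag{4}$$

## III. Mean-field theory at fixed density

Residues of uniform density $\rho$ feel the mean-field coupling $u=\beta\rho$. With $S(p)=-\sum_a p_a\ln p_a$ and the Euclidean norm $\|p\|$, define

$$\Phi_u(p)=\frac u2\|p\|^2+hp_1+S(p),\qquad \psi(u)=\max_p\Phi_u(p).$$

The following facts are standard (see Ref. [5]). We include the short derivation.

**Lemma 1.** *For $u\ge0$, every maximizer of $\Phi_u$ satisfies one of the following:*

- *$\max_a p_a\le p_-$ and $\frac u2\|p\|^2\le a_-$;*
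- *$\max_a p_a\ge p_+$, $\frac u2\|p\|^2\ge a_+$ and $u\ge u_h$.*

*Proof.* A maximizer lies in the interior of the simplex. Its largest coordinate is $p_1$, after relabeling if $h=0$. If two coordinates exceeded $1/u$, the second derivative along their difference would be positive. Hence $p_2,\dots,p_q\le1/u$. The function $\ln p-up$ is injective there, so stationarity makes these coordinates equal.

Putting $p_1=(1+y)/2$ reduces $\Phi_u$, up to a constant, to

$$\frac{qu}{8(q-1)}\,y^2+\frac{q-2}{4(q-1)}(u-u_h)\,y+S\Big(\frac{1+y}2,\frac{1-y}2\Big).$$

This is the Curie–Weiss Ising functional. The condition $h<h_c$ is equivalent to $qu_h>4(q-1)$, so at $u=u_h$ the maximizers are $p_1=p_\pm$. Both are at least $1/q$.

Comparing maximizers at two values of $u$ shows that $\|p\|^2$ is nondecreasing in $u$. On our family of maximizers, $\|p\|^2$ is also an increasing function of $p_1\ge1/q$. This gives the first alternative for $u<u_h$ and the second for $u>u_h$. ∎

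## IV. Reconnection method for the self-avoiding chain

A *grid* divides $\mathbb Z^d$ into rectangular boxes by walls between lattice layers. To *stretch* the lattice, we insert 12 empty layers at every wall. Each box $B$ becomes the core of a larger box $\hat B$, with a margin of width 6. A bond crossing a wall becomes a straight path with 12 new sites.

In a randomly shifted grid of side $L$, two sites differing by $x$ are separated by $|x|/L$ walls on average. By (4), stretching a chain therefore lowers $E$ by at most $CN/L$ on average. It also adds at most $CN/L$ sites on average.

**Lemma 2.** *Let $A$ be a finite union of boxes, all of whose sides are at least $4d+4$. Let $\Gamma$ be a finite set of bonds, none with both ends in $A$. Contract each connected component of $A$ to a vertex. Suppose that the resulting graph is connected, that the contracted vertices have even degree, and that its other vertices have degree 2.*

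*Then the stretched lattice contains a self-avoiding polygon that agrees with the stretched $\Gamma$ outside the boxes $\hat B$, $B\subset A$. It visits each of these boxes, in at most $C|\partial B|$ sites. If exactly two uncontracted vertices have degree 1 instead, the same holds with a self-avoiding walk between them.*

*Proof.* In each component of $A$, choose a spanning tree of boxes. Working inward from the leaves, add one or two bonds across the common face of each tree edge, so that every box meets an even number of bonds. Stretch the lattice, and erase all bonds with both ends in the same $\hat B$, $B\subset A$. The remaining bonds enter $\hat B$ at sites lying over the faces of $B$.

A *junction* is a subgraph of the lattice isomorphic to a two-dimensional rectangular array with both sides at least 4. Its *terminals* are an even number of sites of its outer cycle. Each terminal is at least two steps from the corners and carries one bond from outside the junction. To *wire* a junction, join consecutive terminals in pairs by disjoint arcs of the outer cycle, and add the next concentric cycle.

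The first bond of each arc is then parallel and adjacent to a bond of the inner cycle, and different arcs have different partners. If a bond and its partner lie in different components, replace them by the other two sides of their plaquette. This merges the two components, provided at most one of them is an open path. After every arc has been treated, all terminals of the junction lie in one component.

We place $2d+1$ disjoint junctions in each $\hat B$. Enlarge each face of $B$ by 2 in its tangential directions, and cover it by a Hamiltonian path from one corner to another. The product of this path with the four outermost layers of $\hat B$ on that side is a junction. Its outer cycle contains the whole first and fourth layers, and the entering bonds end on the first layer. The last junction is a square of side $4d+4$ inside $B$, parallel to the first two axes.

Join this square to the fourth layer of each face junction by straight segments normal to that face. Use one segment if the number of bonds entering through the face is odd, and two if it is even. For the first two axes, start from the side of the square that looks toward the face. For the other axes, start from further distinct sites of its outer cycle. Each side has $4d$ allowed positions, which is enough, and the segments are disjoint.

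Every junction now has an even number of terminals. Wire all the junctions. The result is a disjoint union of polygons and at most one open path. After the plaquette moves, all bonds entering a given $\hat B$ belong to one component. The assumed connectedness leaves a single component in total, and the construction uses at most $C|\partial B|$ sites of $\hat B$. ∎

As a first application we obtain the free energy. Let $Z_n^\circ$ be the sum (1) over polygons with $n$ sites, counted up to translation.

**Lemma 3.** *The limit $f$ exists, and $Z_n^\circ\le(d-1)e^{fn}$.*

*Proof.* Hammersley's concatenation (Ref. [21], Theorem 3.2.3) joins two polygons placed side by side without adding or removing a site. It loses at most a factor $d-1$, from orienting the second polygon. Since $J$ is nonnegative and has the lattice symmetries, $Z_n^\circ Z_m^\circ\le(d-1)Z_{n+m}^\circ$. Thus $f=\lim n^{-1}\ln Z_n^\circ$ exists along even $n$, and the stated bound holds. Clearly $0\le f\le C$. Opening a polygon, and dropping one residue when $N$ is odd, gives $\liminf N^{-1}\ln Z_N\ge f$.

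For the converse, fix a grid of side $L\ge4d+4$. Every chain has a translate starting in $[0,L)^d$ for which stretching adds at most $CN/L$ sites and loses at most $CN/L$ energy. Among these translates, those ending in some fixed box have total weight at least $Z_N/(2N+1)^d$.

Take two chains of this class, and translate the second by $Lv$, where $v$ is an integer vector in $[0,N^{3/4})^d$. Averaging over $v$ shows that for some $v$ they visit at most $N^{2-3d/4}\le N^{1/2}$ common boxes. Let $A$ consist of these boxes and two shortest paths of boxes, one joining the starting points and one joining the end points. Then $A$ has at most $CN^{3/4}$ boxes.

Lemma 2 applies to the bonds of the two chains that do not have both ends in $A$. It gives a polygon with at most $2N+CN/L+o(N)$ sites. Its energy is at least the sum of the two energies, minus $CN/L+o(N)$.

The two chains can be recovered from this polygon, its position, $v$, $A$, and their bonds and types at $A$. The additional data have total weight $e^{o(N)}$. Hence $Z_N^2\le\exp[2fN+CN/L+o(N)]$. Now let $N\to\infty$ and then $L\to\infty$. ∎

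The function $f$ is convex, and $0\le f'\le1/2$ because $0\le E\le N/2$.

## V. Mirror energy of a box

Let $\eta(x)\in\mathbb R^q$ be the unit vector of the type at $x$, and zero at solvent sites. Then $E=\frac12(\eta,J\eta)$. Fix a grid of cubes of side $L\ge4d+4$, a power of two, and let $\Pi_L$ average a function over each cube.

The operator $K_t$ is a tensor product of $d$ copies of $(1+\lambda\mathcal D)^{-1}$. Here $\mathcal D$ is the nonnegative one-dimensional lattice Laplacian, and $\lambda=1/(2\cosh t-2)$. Deleting from $\mathcal D$ the bonds that cross walls decreases it, and therefore increases the inverse. Call the resulting tensor product $K_t^*$. It is positive, acts separately in each cube, and fixes functions that are constant on cubes. Consequently, as operators,

$$K_t^*\ge K_t,\qquad K_t^*\ge\Pi_L.\tag{5}$$

In the other direction, $K_t\le e^{2dtL}\,\Pi_LK_t\Pi_L$ entry by entry, and $K_t$ has norm 1. For a configuration of $n$ residues this gives

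$$(\eta,K_t\eta)\le\|\Pi_L\eta\|^2+Cn\min(1,tL).\tag{6}$$

Define the *mirror energy* $E^*=\frac12\int(\eta,K_t^*\eta)\,\nu(dt)$. It is a sum over cubes. By the method of images, a cube $Q$ contributes

$$\frac12\sum_{x\in Q}\sum_{y\in\mathbb Z^d}J(x-y)\,\eta(x)\cdot\tilde\eta(y),$$

where $\tilde\eta$ extends $\eta|_Q$ to all space by repeated reflection in the walls.

A *fragment* $\xi$ in $Q$ is a set of bonds touching $Q$ that contains no cycle and has degree 0 or 2 at every site of $Q$. It also specifies the types of its $n(\xi)$ sites in $Q$.

**Lemma 4.** *With $\Delta_L=R^sL^{-(1+s)/2}\ln L$,*

$$\sum_\xi e^{\beta E^*(\xi)-fn(\xi)}\le\exp(C\Delta_LL^d).\tag{7}$$

*Proof.* Put $D=L^{(1-s)/2}$. Divide $Q$ into *cells*: the maximal dyadic subcubes that are single sites, or whose side is at most $1/D$ times their distance from the complement of $Q$. A cell of side $2^j$ lies within distance $CD2^j$ of the boundary. The number of cells is therefore at most

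$$C\sum_{j\ge0}D2^jL^{d-1}2^{-jd}\le CDL^{d-1}.$$

Classify fragments by the number of residues of each type in each cell. There are at most $\exp(CDL^{d-1}\ln L)$ classes. Let $W$ be the contribution to (7) of one class, whose fragments have $n$ residues.

Fill a large cube with $k^d$ copies of $Q$, neighboring copies being mirror images. Place an arbitrary fragment of the class in each copy. For two different copies $Q'$ and $Q''$, match the residues in $Q''$ with the images in $Q''$ of the residues of $Q'$, cell by cell and type by type. A matched pair $y,y'$ satisfies $|y-y'|\le d|x-y|/D$ for every $x\in Q'$.

By (4), the energy of the array is at least the sum of the mirror energies, minus

$$k^d\,[\,CL^d(R/L)^s/D+o(1)\,].$$

The term $o(1)$ accounts for images outside the array and vanishes as $k\to\infty$.

Now separate and surround the copies by empty layers of thickness $4d+4$. These layers form a connected union $A$ of boxes. Every strand of every fragment has both ends in $A$, so Lemma 2 produces one polygon. It contains all the fragments and at most $Ck^dL^{d-1}$ new sites. By (4), separating and stretching lower the energy by at most $Ck^dL^{d-1}$.

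The polygon, together with its position in a cube of side $CkL$, determines the fragments. It has between $k^dn$ and $k^d(n+CL^{d-1})$ sites. Lemma 3 therefore gives

$$W^{k^d}\le(CkL)^{2d}\exp\Big\{Ck^d\big[L^{d-1}+L^d(R/L)^s/D+o(1)\big]\Big\}.$$

Let $k\to\infty$ and sum over the classes. Since $DL^{d-1}=L^{d-s}/D=L^{d-(1+s)/2}$, we obtain (7). ∎

The important point is that $\Delta_L$ is smaller than $(R/L)^s$ by a power of $L$. This uses $s<1$.

## VI. Large-scale limit and the folding transition

Start the chain uniformly in $[0,\Lambda)^d$, where $\Lambda$ is the least power of two that is at least $N$. Every fixed dyadic grid is then randomly shifted relative to the chain. Write $\langle\cdot\rangle$ for the thermal average, and set

$$[X]=\limsup_{N\to\infty}\langle X\rangle/N.$$

Let $\kappa=(1-s)/(2d+6)$, let $G$ be the largest power of two not exceeding $L^\kappa$, and put $M=GL$. We take $L$ large enough that $G\ge2$. These choices give

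$$G^d\le L,\qquad G^{d+1}\Delta_L\le C(R/M)^s.\tag{8}$$

The unfolded chain may be very dilute, so we cut it only where it is reasonably dense. Call a cube of side $M$ *active* if it contains at least $m=L^d/G$ residues and neither end of the chain. Let $A$ be the union of the active cubes, and let $\eta_A$ be the restriction of $\eta$ to $A$. There are at most $N/m$ active cubes. Outside $A$, every $L$-cube has density below $1/G$, except within the $M$-cubes that contain the ends. Thus

$$\|\Pi_L(\eta-\eta_A)\|^2\le N/G+2M^d.\tag{9}$$

Call a function $g$ on fragments *admissible* if (7) holds with $g$ in place of $\beta E^*$.

**Lemma 5.** *If $g$ is admissible, and $\xi_Q$ denotes the fragment of the chain in an $L$-cube $Q$, then*

$$\Big[\sum_{Q\subset A}g(\xi_Q)-\beta E(\eta_A)\Big]\le C(R/M)^s.\tag{10}$$

*Proof.* Apply Lemma 2 in the grid of side $M$ to the bonds of $\omega$ that do not have both ends in $A$. This produces a chain $\omega'$ consisting of the residues outside $A$ and $n'$ new ones. Since $M^{d-1}/m=G^d/L$, we have $n'\le CN$ and

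$$\langle n'\rangle\le CN\,(1/M+G^d/L).$$

By (4), the interaction between different $M$-cubes is at most $CN(R/M)^s$ on average. Including the loss from stretching,

$$\langle E(\omega)-E(\eta_A)-E(\omega')\rangle\le CN\,\{(R/M)^s+1/M\}.$$

The original chain is determined by $\omega'$, the set $A$, and the fragments in $A$. All active cubes are visited by $\omega'$, so given $\omega'$ there are at most $\exp(CN\ln m/m)$ choices of $A$. Also, $A$ contains at most $G^{d+1}N/L^d$ cubes of side $L$. Set

$$X=\sum_{Q\subset A}g(\xi_Q)+\beta E(\omega')-\beta E(\omega)-fn'.$$

Counting residues gives $n'=n(\omega')+\sum_Q n(\xi_Q)-N$. Therefore

$$\langle e^X\rangle=\frac{e^{fN}}{\Lambda^dZ_N}\sum_\omega e^{\beta E(\omega')-fn(\omega')}\prod_{Q\subset A}e^{g(\xi_Q)-fn(\xi_Q)}.$$

By Lemma 3, both $e^{fN}/Z_N$ and the sum over $\omega'$ are at most $e^{o(N)}$. Admissibility then gives

$$\ln\langle e^X\rangle\le o(N)+CN\ln m/m+CNG^{d+1}\Delta_L.$$

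Apply Jensen's inequality, $\langle X\rangle\le\ln\langle e^X\rangle$. The errors $1/M$, $G^d/L$ and $\ln m/m$ are all at most $CG^{d+1}\Delta_L$, so (8) proves (10). ∎

We can now show that the chain is nearly homogeneous at all scales. Let $L_0$ be the smallest dyadic scale with $L\sqrt G\ge R$. It tends to infinity with $R$.

**Lemma 6.** *For every dyadic $L\ge L_0$,*

$$\beta\,\big[E-\tfrac12\|\Pi_L\eta\|^2\big]\le\delta,\qquad\text{where }\ \delta=CL_0^{-\kappa s/2}.\tag{11}$$

*Proof.* Take $g=\beta E^*$ in Lemma 5, and put $t_0=1/(L\sqrt G)\le1/R$. By (5), every $t$ contributes a nonnegative amount to $E^*-E$. For $t\le t_0$, use (5) at scale $L$ and (6) at scale $2L$. This gives

$$E^*(\eta_A)-E(\eta_A)\ge\tfrac12\,\nu(0,t_0]\,\Big(\|\Pi_L\eta_A\|^2-\|\Pi_{2L}\eta_A\|^2-CN/\sqrt G\Big).$$

By (3), $\nu(0,t_0]\ge G^{s/2}(R/M)^s/C_0$. The set $A$ is a union of $2L$-cubes, so (9) and (10) imply

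$$\beta\,\big[\|\Pi_L\eta\|^2-\|\Pi_{2L}\eta\|^2\big]\le CG^{-s/2}\le CL^{-\kappa s/2}.$$

The right side is summable over dyadic $L\ge L_0$. At the first scale, (3) and (6) give

$$E-\tfrac12\|\Pi_{L_0}\eta\|^2\le CNL_0/R\le CNL_0^{-\kappa/2}.$$

Adding these bounds proves (11). ∎

The error $\delta$ tends to zero as $R\to\infty$, and it does not depend on $L$. We may therefore fix $R$ and send $L$ to infinity. Below, $o(1)$ refers to the limit $N\to\infty$ followed by $L\to\infty$.

Let $\mathbb E$ and $\mathbb P$ refer to the chain together with a uniformly chosen residue. For the cube containing that residue, define

$$U=\tfrac12\beta\rho\|p\|^2,\qquad Y=\psi(\beta\rho)-\Phi_{\beta\rho}(p)\ge0.$$

Thus $U$ is the mean-field energy per residue in thermal units, and $Y$ measures the departure from mean-field equilibrium. Note that $\mathbb EU=\beta\langle\|\Pi_L\eta\|^2\rangle/2N$. By (5), $nU\le\beta E^*$ in each cube.

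**Lemma 7.** *For $0<\beta\le\bar\beta$,*

$$\mathbb E\,U\ge\beta f'(\beta-)-\delta-o(1),\tag{12}$$

$$\mathbb E\,\big(U-\beta f'(\beta+)\big)_+=o(1),\tag{13}$$

$$\mathbb E\,\big(Y\,\mathbf 1_{\rho\ge1/G}\big)\le\delta+o(1).\tag{14}$$

*Proof.* Convexity gives $\liminf\langle E\rangle/N\ge f'(\beta-)$. Together with (11), this proves (12).

For (13), fix $0<\tau\le1$ and put $r=\{f(\beta+\tau)-f(\beta)\}/\tau$. The function $g=\beta E^*+\tau(E^*-rn)_+$ satisfies

$$e^{g-f(\beta)n}\le e^{\beta E^*-f(\beta)n}+e^{(\beta+\tau)E^*-f(\beta+\tau)n}.$$

It is admissible by Lemma 4 at the two temperatures. Since $E^*(\eta_A)\ge E(\eta_A)$, Lemma 5 gives

$$\tau\Big[\sum_{Q\subset A}(E^*-rn)_+\Big]\le C(R/M)^s.$$

Outside $A$ we have $U\le\beta/2G$, except for at most $2M^d$ residues. Hence $\mathbb E(U-\beta r)_+=o(1)$, and we let $\tau\to0$.

For (14), take

$$g=n(U+Y)=n\{\psi(\beta\rho)-hp_1-S(p)\}.$$

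Fix the bonds of a fragment and sum over its types, including the field weight. At most $e^{nS(p)}$ assignments have composition $p$, so

$$\sum_\sigma e^g\le(n+1)^qe^{n\psi(\beta\rho)}.$$

On the other hand, the Gibbs variational principle, with independent types drawn from a maximizer of $\Phi_{\beta\rho}$, gives

$$e^{n\psi(\beta\rho)}\le\sum_\sigma e^{nU}\le\sum_\sigma e^{\beta E^*}.$$

So $g$ is admissible by Lemma 4. Lemma 5 now gives

$$\Big[\sum_{Q\subset A}nY\Big]\le\beta\big[E(\eta_A)-\tfrac12\|\Pi_L\eta_A\|^2\big]+C(R/M)^s.$$

Since $E(\eta_A)\le E$, the right side is at most $\delta+o(1)$ by (9) and (11). Every cube with $\rho\ge1/G$ lies in $A$, except near the two ends. This proves (14). ∎

*Proof of the theorem.* Compact chains made entirely of type 1 give $f(\beta)\ge\beta/2+h$, while $f(0)=b+h$. By convexity,

$$\beta f'(\beta-)\ge f(\beta)-f(0)\ge\beta/2-b.\tag{15}$$

We may assume $\bar\beta>2(a_++b)$ and $4\epsilon<\min(1,a_+-a_-)$. Define

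$$\beta_f=\inf\{\beta>0:\ \beta f'(\beta+)\ge a_+-\epsilon\}.$$

Then $0<\beta_f<\bar\beta$. By right continuity, $\beta_ff'(\beta_f+)\ge a_+-\epsilon$.

Call the chosen residue

- *unfolded* if $U\le a_-+\epsilon$ and either $\rho\le\epsilon$ or $\max_a p_a\le p_-+\epsilon$;
- *folded* if $U\ge a_+-\epsilon$, $\max_a p_a\ge p_+-\epsilon$ and $\beta\rho\ge u_h-\epsilon$.

By Lemma 1 and compactness, there is a $c\in(0,1]$, independent of $R$, such that $Y<c$ implies one of these alternatives for all $\beta\le\bar\beta$. For large $L$, a residue with $\rho<1/G$ is unfolded. By (14), the probability of being neither is at most $\delta/c+o(1)$. Choose $R_0$ so that $\delta(1+\bar\beta/c)\le\epsilon^2$ whenever $R\ge R_0$.

Suppose first that $\beta<\beta_f$. Then $\beta f'(\beta+)<a_+-\epsilon$, so (13) gives $\mathbb P(\text{folded})=o(1)$. This proves the first half of (c). Since $U\le\bar\beta/2$, (12) gives

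$$\beta f'(\beta-)\le a_-+\epsilon+\frac{\bar\beta\delta}{2c}+\delta\le a_-+2\epsilon.$$

Letting $\beta\uparrow\beta_f$ proves (a). Inserting this bound in (15) gives $\beta_f\le2(b+a_-)+4\epsilon$.

Now suppose that $\beta_f<\beta\le\bar\beta$ and that $f$ is differentiable at $\beta$. This excludes only countably many values. Equations (12) and (13) give $\mathbb E(\beta f'-U)_+\le\delta+o(1)$. Hence, with probability at least $1-\epsilon-o(1)$,

$$U\ge\beta f'(\beta)-\epsilon\ge a_+-2\epsilon.$$

Such a residue is not unfolded. With probability at least $1-2\epsilon-o(1)$, it is therefore folded and satisfies

$$\rho\ge\frac{2U}\beta\ge2f'(\beta)-\frac{2\epsilon}\beta\ge\frac{2a_+-4\epsilon}{\beta_f}.$$

A folded residue requires $\beta\ge u_h-\epsilon$. Letting $\beta\downarrow\beta_f$ gives $\beta_f\ge u_h-\epsilon$, which exceeds 1. All claims now hold with $4\epsilon$ in place of $\epsilon$. ∎

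## VII. Discussion and conclusions

For $q=21$ and $h=0$, the constants are

$$u_0=6.307,\qquad a_-=0.150,\qquad a_+=2.861,\qquad p_+=20/21.$$

On the cubic lattice, $\mu\le5$. For all sufficiently large finite $R$, the chain therefore has a first-order transition at a temperature with

$$0.104<k_BT_f/J_z<0.159,$$

and its entropy drops there by more than $2.7\,k_B$ per residue. In the folded phase, almost all residues lie in arbitrarily large domains that are more than $59\%$ occupied and more than $95\%$ of one type. The value $1/u_0=0.1586$ found in Ref. [1] is an upper bound on $k_BT_f/J_z$ as $R\to\infty$.

Reference [1] also observed an abrupt change of the order parameter in small fields and tentatively associated it with a transition. For the chain, we find a true first-order transition at each field $0\le h<h_c$, once $R$ is large. For $q=21$, $h_c\approx1.186$.

The result has limits. We have not computed $R_0$. The proof needs an algebraic tail, however weak, so purely exponential and contact interactions are not covered. As in Ref. [1], the residue types fluctuate thermally, whereas a real protein has a fixed sequence. We also do not decide whether the unfolded phase is a swollen coil or a disordered globule; mean-field studies find both possibilities [12].

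In conclusion, the strongly first-order transition predicted by mean-field theory survives spatial fluctuations, excluded volume and chain connectivity. This holds in every dimension $d\ge2$ and for every $q\ge3$. Up to an error that vanishes for large $R$, the jump in energy per residue, in units of $k_BT_f$, is at least its mean-field value.
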